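# A short proof of the Ding–Xiao–Xu basis theorem for affine cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xiao and Xu constructed $\mathbb Z$-bases of the cluster algebra of an affine quiver from Caldero–Chapoton characters. We give a short proof of their theorem. Computing one Euler integral in two ways shows that the character of any representation of an acyclic quiver is a standard monomial plus lower terms. It follows that *any* choice of one representation for each dimension vector gives a $\mathbb Z$-basis. The proof uses no cluster multiplication formula and treats all types and orientations at once.

## 1. Introduction

### 1.1. Notation

Let $Q$ be a finite quiver without oriented cycles, with vertices $1,\dots,n$. A *module* is a finite-dimensional complex representation $M$ of $Q$, with a map $M_\alpha:M_i\to M_j$ for each arrow $\alpha:i\to j$. Sums and products indexed by $i\to j$ run over arrows, counted with multiplicity. The Euler form is
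$$\langle d,e\rangle=\sum_i d_ie_i-\sum_{i\to j}d_ie_j .$$
We allow a module to stand for its dimension vector in this form, so that
$$\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N).$$

Let $S_i$ be the simple module at $i$ and $P_i$ its projective cover. For $d\in\mathbb Z^n$ put $d_i^{\pm}=\max(\pm d_i,0)$ and $|d|=\sum_i d_i$. We use multi-index notation such as $x^d=\prod_i x_i^{d_i}$.

The *Caldero–Chapoton character* [CC] of a module $M$ of dimension vector $d$ is
$$X_M=\sum_e\chi(\operatorname{Gr}_e(M))\prod_i x_i^{-\langle e,S_i\rangle-\langle S_i,\,d-e\rangle},\tag{1}$$
where $\operatorname{Gr}_e(M)$ is the variety of submodules of dimension vector $e$. It is equivalent to use (1) only for indecomposables and to put $X_{M\oplus N}=X_MX_N$. Indeed, scaling $N$ gives a $\mathbb C^*$-action on $\operatorname{Gr}_e(M\oplus N)$ with fixed locus $\bigsqcup_{f+g=e}\operatorname{Gr}_f(M)\times\operatorname{Gr}_g(N)$.

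We need the cluster category $\mathcal C$ of $Q$ only through the following dictionary [BMRRT].

* Every object is uniquely of the form $L=M\oplus\bigoplus_iP_i[1]^{c_i}$, up to isomorphism, with $M$ a module and $c\in\mathbb N^n$. One puts $\underline{\dim}\,L=\underline{\dim}\,M-c$ and $X_L=x^cX_M$.
* For modules $M,N$, we have $\operatorname{Ext}^1_{\mathcal C}(M,N)=0$ if and only if $\operatorname{Ext}^1(M,N)=0=\operatorname{Ext}^1(N,M)$.
* The object $L$ is *rigid* (or *exceptional*), meaning $\operatorname{Ext}^1_{\mathcal C}(L,L)=0$, if and only if $\operatorname{Ext}^1(M,M)=0$ and $M_i=0$ whenever $c_i>0$.

Let $\mathcal{AH}(Q)$ be the subring of $\mathbb Q(x_1,\dots,x_n)$ generated by all the $X_L$. Let $\mathcal{EH}(Q)$ be the subring generated by the $X_L$ with $L$ indecomposable and rigid. Caldero and Keller [CK2] proved that $\mathcal{EH}(Q)$ is the cluster algebra of $Q$. Our proofs do not use this identification.

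### 1.2. The theorem

Let $Q$ be affine, with minimal positive imaginary root $\delta$. The zero module counts as regular. Call a module *admissible* if it has the form $T\oplus R$, where

* $R$ is a regular rigid module, possibly zero;
* $T$ is zero or an indecomposable regular module with self-extensions;
* $\operatorname{Ext}^1_{\mathcal C}(T,R)=0$.

Let $\mathcal L$ be a set of representatives of the isomorphism classes of rigid objects of $\mathcal C$ that are not regular modules. Let $\mathcal R$ consist of one admissible module, chosen arbitrarily, for each dimension vector in which an admissible module exists.

**Theorem 1** (Ding–Xiao–Xu [DXX1, Theorem 1.1]). *Let $Q$ be an affine quiver without oriented cycles. The elements $X_L$, for $L\in\mathcal L\cup\mathcal R$, form a $\mathbb Z$-basis of $\mathcal{AH}(Q)$. Moreover, $\mathcal{AH}(Q)=\mathcal{EH}(Q)$.*

The statement in [DXX1] restricts the choice of $\mathcal R$. Unless $Q$ is the Kronecker quiver, the representative of dimension vector $m\delta$, for $m\ge1$, must be an indecomposable module in a non-homogeneous tube. We allow every choice, including that one.

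### 1.3. Previous proofs

Bases of characters were found by Caldero and Keller for Dynkin quivers [CK1], by Caldero and Zelevinsky for the Kronecker quiver [CZ], and by Dupont in type $\widetilde A$ [Du].

The proof of Theorem 1 in [DXX1] first treats alternating orientations. It uses cluster multiplication theorems, the denominator theorem, a linear independence criterion for graded quivers, and comparisons between characters in different tubes. It then changes orientation by reflection functors. For $\widetilde A_{p,q}$ with $p\ne q$ it appeals to Dupont's theorem. The revised version [DXX2] allows arbitrary representatives and follows the same route. Ding and Xu [DX] constructed quantum analogues of the affine generic bases using Green's formula and quantum multiplication formulas.

For every acyclic quiver, Geiss, Leclerc and Schröer [GLS] proved that all characters lie in the complex cluster algebra and that the *generic* characters form a basis. Their proof uses preprojective algebras, Lusztig's semicanonical basis and the Chamber Ansatz. Other general approaches to bases use perverse sheaves on graded quiver varieties [Na, KQ] or tropical properties of upper cluster algebras [Qin].

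### 1.4. What is new

Put
$$u_i=x_i^{-1}\prod_{i\to j}x_j,\qquad v_i=x_i^{-1}\prod_{j\to i}x_j,\qquad z_i=u_i+v_i=X_{S_i}.$$
Write $\mathbb Z[x]=\mathbb Z[x_1,\dots,x_n]$, and let $\mathbb Z[x,z]$ be the ring generated by all the $x_i$ and $z_i$. We deduce Theorem 1 from a stronger statement.

**Theorem 2.** *Let $Q$ be any finite quiver without oriented cycles.*

1. *We have $\mathcal{AH}(Q)=\mathcal{EH}(Q)=\mathbb Z[x,z]$.*
2. *For each $d\in\mathbb Z^n$, choose an arbitrary module $M(d)$ of dimension vector $d^+$. Then the elements $x^{d^-}X_{M(d)}$, for $d\in\mathbb Z^n$, form a $\mathbb Z$-basis of this ring.*

The new ingredient is Proposition 3, which expresses $X_M$ as a polynomial in the $x_i$ and $z_i$ directly from definition (1). It replaces all the cluster-theoretic tools listed in §1.3. To my knowledge, neither this formula nor Theorem 2(2) in this generality has appeared before.

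The other two steps, Lemmas 4 and 5, are known, and we include their proofs. Beyond the dictionary above, the only facts we import are the Fubini theorem for Euler characteristics and the textbook facts on quiver representations stated in §4. The latter are needed only to list the dimension vectors in Theorem 1.

## 2. A formula for the character

Let $\chi$ denote the Euler characteristic with compact support. A function $f$ from a complex variety $Y$ to an abelian group is *constructible* if it takes finitely many values and has constructible fibres. Its integral is
$$\int_Yf\,d\chi=\sum_t\chi(f^{-1}(t))\,t .$$
The Fubini theorem [Mac] says that, for a morphism $Y\to Y'$, one may integrate first over the fibres and then over $Y'$.

An affine space has $\chi=1$, and the Grassmannian of $k$-planes in $\mathbb C^r$ has $\chi=\binom rk$. For a graded vector space $V=\bigoplus_iV_i$ of dimension vector $c$, let $G(V)$ be the variety of all graded subspaces $U=\bigoplus_iU_i$. The binomial theorem gives
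$$\int_{U\in G(V)}u^{\underline{\dim}\,U}\,v^{\underline{\dim}\,V/U}\,d\chi=z^c.\tag{2}$$

The exponent of $x_i$ in $u^av^b$ is
$$-\langle a,S_i\rangle-\langle S_i,b\rangle=\Big(\sum_{i\to j}b_j-a_i\Big)+\Big(\sum_{j\to i}a_j-b_i\Big).\tag{3}$$
Therefore $X_M$ is the integral (2) for $V=M$, restricted to those $U$ that are submodules. We now compute the contribution of the remaining subspaces.

Fix a module $M$ of dimension vector $d$. Consider the following vector space of maps running against the arrows, and a linear form on it:
$$W=\bigoplus_{\alpha:i\to j}\operatorname{Hom}_{\mathbb C}(M_j,M_i),\qquad \ell(h)=\sum_\alpha\operatorname{tr}(M_\alpha h_\alpha).$$
For $h\in W$, define graded subspaces $A(h)$ and $B(h)$ of $M$ by
$$A(h)_i=\sum_{\alpha:i\to j}\operatorname{im}h_\alpha,\qquad B(h)_i=\bigcap_{\alpha:j\to i}\ker h_\alpha .$$
An empty sum is $0$ and an empty intersection is $M_i$. Put
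$$a(h)=\underline{\dim}\,A(h),\qquad b(h)=\underline{\dim}\,M/B(h),$$
$$H=\{h\in W:\ \ell(h)=1,\ A(h)\subseteq B(h)\}.$$
The functions $a$ and $b$ are constructible, since their entries are ranks of matrices depending linearly on $h$. The set $H$ is closed, since $A(h)\subseteq B(h)$ means that $h_\alpha h_\beta=0$ for all arrows $\alpha:i\to j$ and $\beta:j\to k$.

**Proposition 3.** *We have*
$$X_M=z^d-\int_{h\in H}u^{a(h)}\,v^{b(h)}\,z^{\,d-a(h)-b(h)}\,d\chi.\tag{4}$$
*For every $h\in H$, the monomial $u^{a(h)}v^{b(h)}$ lies in $\mathbb Z[x]$. The vector $c=d-a(h)-b(h)$ lies in $\mathbb N^n$ and satisfies $|c|<|d|$.*

*Proof.* We integrate $u^{\underline{\dim}\,U}v^{\underline{\dim}\,M/U}$ in two ways over the variety
$$\Gamma=\{(U,h)\in G(M)\times W:\ A(h)\subseteq U\subseteq B(h),\ \ell(h)=1\}.$$

*First fix $U$.* The elements $h$ with $A(h)\subseteq U\subseteq B(h)$ form the linear subspace
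$$W_U=\bigoplus_{\alpha:i\to j}\operatorname{Hom}_{\mathbb C}(M_j/U_j,\,U_i)\subseteq W.$$
On $W_U$, the form $\ell$ is the trace pairing with the maps $U_i\to M_j/U_j$ induced by the $M_\alpha$. The trace pairing is nondegenerate. Hence $\ell$ vanishes on $W_U$ exactly when all these induced maps vanish, that is, when $U$ is a submodule.

Thus the fibre $\{h\in W_U:\ell(h)=1\}$ is empty if $U$ is a submodule, and is an affine space otherwise. The integral over $\Gamma$ therefore equals the integral over the subspaces that are not submodules. By (2), this is $z^d-X_M$.

*Now fix $h$.* The fibre is empty unless $h\in H$. In that case, $U\mapsto U/A(h)$ identifies it with $G(B(h)/A(h))$. By (2), the integral over this fibre is $u^{a(h)}v^{b(h)}z^{d-a(h)-b(h)}$. This proves (4).

For the remaining assertions, fix $h\in H$ and write $a=a(h)$, $b=b(h)$. For an arrow $\alpha:i\to j$, the image of $h_\alpha$ lies in $A(h)_i$ and its kernel contains $B(h)_j$. So $\operatorname{rk}h_\alpha\le\min(a_i,b_j)$. It follows that
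$$a_i\le\sum_{\alpha:i\to j}\operatorname{rk}h_\alpha\le\sum_{i\to j}b_j,\qquad b_i\le\sum_{\alpha:j\to i}\operatorname{rk}h_\alpha\le\sum_{j\to i}a_j .$$
Both brackets in (3) are thus nonnegative, so $u^av^b\in\mathbb Z[x]$.

Finally, $c=\underline{\dim}\,B(h)/A(h)$ lies in $\mathbb N^n$. Since $\ell(h)=1$, we have $h\neq0$. Hence $a\ne0$ and $|c|<|d|$. ∎

**Example.** Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, and let $M$ be indecomposable of dimension vector $(1,1)$. Then $H$ is an affine line, on which $a=(1,0)$ and $b=(0,1)$. Formula (4) gives the familiar value
$$X_M=z_1z_2-u_1v_2=\frac{(1+x_2^2)(1+x_1^2)}{x_1x_2}-x_1x_2=\frac{1+x_1^2+x_2^2}{x_1x_2}.$$

**Remark.** The space $W_U$ is the annihilator of the space of representations that preserve $U$. Annihilator bundles of this kind occur in the Fourier transform arguments of Nakajima [Na] and Kimura–Qin [KQ]. The double count above is an elementary Euler-characteristic counterpart of that idea.

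## 3. Proof of Theorem 2

The *standard monomials* of Berenstein, Fomin and Zelevinsky [BFZ] are
$$E_d=x^{d^-}z^{d^+},\qquad d\in\mathbb Z^n.$$
Put $F_{-1}=0$ and, for $k\ge0$,
$$F_k=\sum_{c\in\mathbb N^n,\ |c|\le k}\mathbb Z[x]\,z^c .$$
These $\mathbb Z[x]$-modules form an increasing chain with union $\mathbb Z[x,z]$. The next lemma and its leading-term proof are essentially from [BFZ]. Ordering standard monomials by $|d^+|$ is also used in [BZ].

**Lemma 4.** *The elements $E_d$ with $|d^+|\le k$ form a $\mathbb Z$-basis of $F_k$.*

*Proof.* Consider a monomial $x^pz^c$ with $p,c\in\mathbb N^n$ and $|c|\le k$. Either it is standard, or it contains a factor $x_iz_i$. In the second case it lies in $F_{k-1}$, because $x_iz_i\in\mathbb Z[x]$. Spanning follows by induction on $k$.

For independence, number the vertices so that $i<j$ for every arrow $i\to j$. Order Laurent monomials lexicographically, comparing exponents of $x_1$ first. The least monomial of $z_i$ is $u_i$ if some arrow ends at $i$, and is $v_i=x_i^{-1}$ otherwise. In both cases it is $x_i^{-1}$ times a monomial in $x_{i+1},\dots,x_n$.

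The least monomial of a product is the product of the least monomials. So the exponent of $x_i$ in the least monomial of $E_d$ is $-d_i$ plus a function of $d_1,\dots,d_{i-1}$. This monomial therefore determines $d$. Laurent polynomials with distinct least monomials are linearly independent. ∎

*Proof of Theorem 2.* Proposition 3 shows that every module $M$ of dimension vector $c$ satisfies
$$X_M\in z^c+F_{|c|-1}.\tag{5}$$
In particular, $\mathcal{AH}(Q)\subseteq\mathbb Z[x,z]$. Conversely, $x_i$ and $z_i$ are the characters of the indecomposable rigid objects $P_i[1]$ and $S_i$. Hence $\mathbb Z[x,z]\subseteq\mathcal{EH}(Q)\subseteq\mathcal{AH}(Q)$, which proves part 1.

Put $Y_d=x^{d^-}X_{M(d)}$. Multiplying (5) by $x^{d^-}$ gives
$$Y_d\in E_d+F_{|d^+|-1}.$$
By Lemma 4, the classes of the $Y_d$ with $|d^+|=k$ form a $\mathbb Z$-basis of $F_k/F_{k-1}$. By induction on $k$, the $Y_d$ with $|d^+|\le k$ form a $\mathbb Z$-basis of $F_k$. Taking the union over $k$ proves part 2. ∎

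## 4. Proof of Theorem 1

It remains to check that $\mathcal L\cup\mathcal R$ contains exactly one object of each dimension vector. We use the following textbook facts; see [CB], [DR] and [Ri].

For any quiver without oriented cycles:

* **(R1)** Rigid modules with the same dimension vector are isomorphic.
* **(R2)** Suppose that $M$ minimizes $\dim\operatorname{End}(M)$ among modules of its dimension vector. If $M=M'\oplus M''$, then $\operatorname{Ext}^1(M',M'')=0$.

For an affine quiver without oriented cycles:

* **(A1)** Every indecomposable module is preprojective, regular or preinjective. A module is regular if all its indecomposable summands are. Let $P$ be indecomposable preprojective, $I$ indecomposable preinjective, and $N$ regular. Then $P$ and $I$ are rigid, and
$$\operatorname{Hom}(N,P)=0=\operatorname{Hom}(I,N),\qquad\langle\delta,P\rangle<0,\qquad\langle I,\delta\rangle<0.$$
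All entries of $\delta$ are positive.
* **(A2)** The indecomposable regular modules lie in tubes, with no extensions between different tubes. Tubes of rank one, called homogeneous, always exist. Tubes of larger rank exist unless $Q$ is the Kronecker quiver.
* **(A3)** A tube of rank $r$ contains indecomposables of every quasi-length $l\ge1$. Such a module is rigid if and only if $l<r$. If $l\ge r$, its dimension vector is $\delta+\underline{\dim}\,N$ for some regular module $N$. If $l=mr$, its dimension vector is $m\delta$.

The next lemma is a form of Kac's canonical decomposition [Kac] for affine quivers.

**Lemma 5.** *The map $\underline{\dim}:\mathcal L\cup\mathcal R\to\mathbb Z^n$ is a bijection.*

*Proof.* **Step 1.** *A rigid module $L$ with the same dimension vector as a regular module $N$ is regular.*

Suppose that $L$ has an indecomposable preprojective summand $P$. Rigidity and (A1) give
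$$0<\dim\operatorname{Hom}(L,P)=\langle L,P\rangle=\langle N,P\rangle\le0,$$
a contradiction. A preinjective summand $I$ would likewise give $0<\langle I,L\rangle=\langle I,N\rangle\le0$.

**Step 2.** *Every $d\in\mathbb N^n$ is the dimension vector of a rigid module, or equals $m\delta+\underline{\dim}\,R$ with $m\ge1$ and $R$ regular and rigid.*

We use induction on $|d|$. Choose $M$ of dimension vector $d$ with $\dim\operatorname{End}(M)$ minimal. If $M$ is rigid, as it is when $d=0$, we are done. Otherwise (R2) shows that some indecomposable summand $T$ of $M$ has self-extensions. By (A1) and (A3), $T$ is regular and $\underline{\dim}\,T=\delta+\underline{\dim}\,N$ with $N$ regular.

For $P$ and $I$ as in (A1), we get
$$\langle T,P\rangle\le\langle\delta,P\rangle<0,\qquad\langle I,T\rangle\le\langle I,\delta\rangle<0.$$
So $\operatorname{Ext}^1(T,P)$ and $\operatorname{Ext}^1(I,T)$ are nonzero. By (R2), neither $P$ nor $I$ is a summand of $M$. Thus $M$ is regular.

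Replacing the summand $T$ by $N$ gives a regular module of dimension vector $d-\delta$. By induction and Step 1, $d-\delta=m'\delta+\underline{\dim}\,R$ with $m'\ge0$ and $R$ regular and rigid. This proves Step 2.

**Step 3: injectivity.** A rigid object of dimension vector $d$ has the form
$$M\oplus\bigoplus_iP_i[1]^{d_i^-},\qquad M\text{ a rigid module},\quad\underline{\dim}\,M=d^+.\tag{6}$$
By (R1), members of $\mathcal L$ have distinct dimension vectors. Members of $\mathcal R$ have distinct dimension vectors by definition. If $L\in\mathcal L$ had the dimension vector of a member of $\mathcal R$, it would be a module by (6) and regular by Step 1. This contradicts the definition of $\mathcal L$.

**Step 4: surjectivity.** Let $d\in\mathbb Z^n$ and apply Step 2 to $d^+$. If there is a rigid module of dimension vector $d^+$, then (6) is a rigid object of dimension vector $d$. Either it is represented in $\mathcal L$, or it is a regular rigid module and hence admissible.

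Otherwise $d^+=m\delta+\underline{\dim}\,R$ with $m\geq1$ and $R$ regular and rigid. All entries of $d^+$ are then positive, so $d=d^+$. Let $T$ be an indecomposable of quasi-length $m$ in a homogeneous tube. By (A3), $T$ has self-extensions and dimension vector $m\delta$, and no summand of $R$ lies in that tube. By (A2), $T\oplus R$ is admissible, and its dimension vector is $d$.

Since $\mathcal R$ represents every dimension vector of an admissible module, $d$ lies in the image in all cases. ∎

*Proof of Theorem 1.* For $d\in\mathbb Z^n$, let $L(d)$ be the unique member of $\mathcal L\cup\mathcal R$ of dimension vector $d$. It is either a module or an object of the form (6). In both cases $X_{L(d)}=x^{d^-}X_{M(d)}$ for a module $M(d)$ of dimension vector $d^+$. Theorem 2 now gives both assertions.

The particular choice prescribed in [DXX1] is among those we allow. If $Q$ is not the Kronecker quiver, it has a tube of rank $r>1$ by (A2). By (A3), an indecomposable of quasi-length $mr$ in that tube has dimension vector $m\delta$ and is admissible with $R=0$. ∎

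**Two further special cases.** For a Dynkin quiver, every vector in $\mathbb N^n$ is the dimension vector of a unique rigid module. Choosing these modules in Theorem 2 gives the Caldero–Keller basis [CK1].

For any acyclic quiver, $M\mapsto X_M$ is constructible on each representation space, so it is constant on a dense open subset. Choosing $M(d)$ in that subset shows that Dupont's generic variables form a $\mathbb Z$-basis of $\mathcal{EH}(Q)$. This is the statement conjectured in [Du] and established in [GLS].
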